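\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\F}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\fq}{\mathbb{F}_q}
\newcommand{\aut}{\operatorname{Aut}}
\newcommand{\gal}{\operatorname{Gal}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rem}[thm]{Remark}

\begin{document}
\title{Cyclotomic function fields over finite fields with arbitrary modulus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $F=\fq(x)$ with $q\geq 3$, and let $M\in\fq[x]$ be any monic non-constant polynomial. We prove that a function field over $\fq$ with the genus and the number of rational places of the cyclotomic function field $F(\Lambda_M)$, and with a group of automorphisms isomorphic to $(\fq[x]/\langle M\rangle)^\times$, is itself cyclotomic. This was known for $M$ irreducible of degree two and for $M=x^2$. The proof rests on an extremal property: if $q\geq4$ and $F(\Lambda_M)$ has genus at least two, then no function field over $\fq$ of smaller genus has an abelian group of automorphisms of order $[F(\Lambda_M):F]$. For $q=2$ the characterization fails for infinitely many $M$, and for irreducible $M$ it holds if and only if $\deg M\neq 6$.
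\end{abstract}

\maketitle

\section{Introduction}

Several of the best known function fields over finite fields can be recognized from a few birational invariants. The Hermitian function field is determined by its genus and its number of rational places \cite{RS}, and the Artin--Mumford function field by its genus and a group of automorphisms \cite{AK}. All three invariants enter the characterization of the GK function field \cite{GK}.

Here we consider this problem for the cyclotomic function fields of Carlitz and Hayes \cite{Hayes}. Let $R=\fq[x]$ and $F=\fq(x)$. For a monic non-constant $M\in R$, the field $F(\Lambda_M)$ is a Galois extension of $F$ with group $(R/\langle M\rangle)^\times$. We write $\Phi(M)$ for the order of this group and $g_M$ for the genus of $F(\Lambda_M)$. The question is whether a function field $\F/\fq$ with the following properties has to be cyclotomic:
\begin{itemize}
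\item $\aut_{\fq}(\F)$ contains a copy of $(R/\langle M\rangle)^\times$;
\item $g(\F)=g_M$;
\item $\F$ and $F(\Lambda_M)$ have the same number of rational places.
\end{itemize}
Arakelian and Quoos \cite[Theorem 3.6]{AQ} proved that it does when $M$ is irreducible of degree two, and Chen and Hu \cite{CH} did the same for $M=x^2$. Both proofs list the possible short orbits and then present $\F$ as a Kummer extension of a rational function field.

A related line of work, going back to Frey, Perret and Stichtenoth \cite{FPS}, uses class field theory to compare the degree of an abelian extension with its different. Improving on \cite{MX}, Ma, Xing and Xing \cite{MXX} showed in this way that $|G|\log_q|G|\leq(2+o(1))g(\F)$ for abelian $G\leq\aut_{\fq}(\F)$, as the genus tends to infinity. We start from the same comparison, but we need an exact bound together with its cases of equality.

The purpose of this paper is to answer the question affirmatively for every $q\geq3$ and every $M$, and to show that the restriction on $q$ is necessary. In Section \ref{least} we prove that, if $g_M\geq2$, a function field over $\fq$ with an abelian group of automorphisms of order $\Phi(M)$ has genus at least $g_M$; for $q=3$ a condition on the $2$-rank is needed. The main tool is a perturbation of the logarithm, built from primitive prime divisors, for which the comparison above becomes sharp. In Section \ref{character} we deduce the characterization (Theorem \ref{main} and Corollary \ref{three}). In fact all three hypotheses can be relaxed. For $q\geq4$ and $g_M\geq1$ it is enough to have an abelian group of order $\Phi(M)$, genus at most $g_M$, and a number of rational places in the interval $[\Phi(M)/(q-1),\Phi(M))$. We also list the resulting fields up to isomorphism. Finally, Section \ref{two} gives infinitely many counterexamples over $\mathbb F_2$, and shows that for an irreducible modulus the only exception is $q=2$, $\deg M=6$.

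\section{Preliminaries}

All function fields have full constant field $\fq$, of characteristic $p$, and all isomorphisms are over $\fq$. The number of rational places of $\F$ is $N(\F)$. We write $\log$ for the logarithm to base $q$ and $\ln$ for the natural logarithm. Set
$$
\beta(d)=d\Big(1-\frac1{q^d-1}\Big),\qquad f(Q)=\frac{\ln Q}{Q-1}-\ln\frac{Q}{Q-1}.
$$
Then $f(Q)>0$ for $Q\geq3$, and
\begin{equation}\label{betaf}
\beta(d)\ln q=\ln(q^d-1)-f(q^d).
\end{equation}

A prime $\ell\neq p$ is a {\it primitive divisor} of $q^d-1$ if $q$ has order $d$ modulo $\ell$. Let $\Psi_d$ be the value at $q$ of the $d$-th cyclotomic polynomial.

\begin{thm}[Bang, Zsigmondy; see \cite{Roit}]\label{zs}
Let $d\geq3$. Then $\Psi_d=a_db_d$, where the prime factors of $a_d$ are exactly the primitive divisors of $q^d-1$, and $b_d$ is either $1$ or a prime $\ell$ such that $d=\ell^jd_0$, with $j\geq1$ and $d_0$ the order of $q$ modulo $\ell$. Moreover, $a_d>1$ unless $(q,d)=(2,6)$.
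\end{thm}

\subsection{Abelian groups of automorphisms}\label{ab}

We refer to \cite{St} for function fields, and to \cite{Auer,Serre} for the class field theory used below. Let $G\leq\aut_{\fq}(\F)$ be abelian of order $n$, and let $E=\F^G$ have genus $\gamma$. For a place $v$ of $E$, let $d_v$ be its degree, $Q_v=q^{d_v}$, and let $U_v=U_v^{(0)}\supset U_v^{(1)}\supset\cdots$ be the unit groups of the completion $E_v$. The local reciprocity map $\psi_v:E_v^*\to G$ sends $E_v^*$ onto the decomposition group and $U_v$ onto the inertia group $I_v$. The reciprocity law says that $\prod_v\psi_v(z)=1$ for $z\in E^*$. Write
$$
e_v=|I_v|=t_vw_v,\qquad Q_v-1=t_vu_v,
$$
where $w_v=|\psi_v(U_v^{(1)})|$ is the $p$-part of $e_v$. Let $S$ be the set of ramified places, and $T=\{v\in S: t_v>1\}$. The Riemann--Hurwitz and conductor-discriminant formulas give
\begin{equation}\label{RH}
B:=2+\frac{2g(\F)-2}{n}=2\gamma+\sum_{v\in S}\delta_v,
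\end{equation}
where
$$
\delta_v=d_v\sum_{i\geq0}\Big(1-\frac1{|\psi_v(U_v^{(i)})|}\Big).
$$

Let $\pi:\prod_{v\in S}I_v\to G$ be the product map, and let $h$ be the index of its image. The field fixed by this image is unramified over $E$, so $h$ divides the class number of $E$. The class number is a product of $\gamma$ positive reals whose sum is $\gamma(q+1)+N(E)-q-1$. By Serre's bound $N(E)\leq q+1+\gamma\lfloor2\sqrt q\rfloor$ and the inequality of arithmetic and geometric means,
\begin{equation}\label{class}
h\leq(q+1+\lfloor2\sqrt q\rfloor)^\gamma .
\end{equation}
By the reciprocity law, $c\mapsto(\psi_v(c))_{v\in S}$ maps $\fq^*$ into $\ker\pi$. The order of the kernel of this map is the greatest common divisor $s$ of $q-1$ and all the $u_v$, $v\in S$. Hence $|\ker\pi|=k(q-1)/s$ for some positive integer $k$, and
\begin{equation}\label{order}
h\prod_{v\in S}e_v=k\,n\,\frac{q-1}{s}.
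\end{equation}

We call $v\in S$ {\it full} if $\psi_v$ induces an isomorphism $U_v/U_v^{(r_v)}\to I_v$ for some $r_v\geq1$. The next lemma is a variant of \cite[Proposition 3.3]{MXX} that keeps the tame and wild parts apart. Its proof uses the same convexity argument.

\begin{lem}\label{local}
For $v\in S$ we have
$$
\delta_v\geq\log w_v+\frac{d_v}{w_v}\Big(1-\frac1{t_v}\Big)+\Big(1-\frac1{w_v}\Big)\beta(d_v).
$$
If $u_v=1$ and equality holds, then $v$ is full. Moreover, $\delta_v\geq\log w_v+d_v(1-1/t_v)$, and this is strict when $w_v>1$ and $u_v>1$.
\end{lem}
\begin{proof}
We drop the index $v$ and write $w=Q^jb$ with $1\leq b<Q$. Since $|\psi(U^{(i)})|\geq w/Q^{i-1}$ for $i\geq1$,
$$
\frac\delta d\geq1-\frac1{tw}+\sum_{i=1}^{j+1}\Big(1-\frac{Q^{i-1}}w\Big)
=j+2-\frac{Q}{(Q-1)b}-\frac1w\Big(\frac1t-\frac1{Q-1}\Big).
$$
As a function of $\log_Qb$, the quantity $2-\frac Q{(Q-1)b}$ is strictly concave, and it agrees with $1-\frac1{Q-1}+\log_Qb$ at $b=1$ and $b=Q$. This gives the first inequality. Equality forces $b=1$ and $\psi(U^{(j+1)})=1$. If also $u=1$, then $|I|=[U:U^{(j+1)}]$, so $v$ is full. Finally, $\beta(d)\geq d(1-1/t)$, strictly when $u>1$.
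\end{proof}

\subsection{Cyclotomic function fields}

The facts recalled here are in \cite{Hayes} and \cite[Chapters 12 and 13]{Rosen}. The algebraic closure of $F$ is an $R$-module on which $x$ acts as $\varphi(z)=z^q+xz$. Its $M$-torsion submodule is $\Lambda_M\cong R/\langle M\rangle$. Moduli are always monic and non-constant. We write $M_0$ for the product of the distinct monic irreducible factors $P$ of $M$, and $\omega(M)$ for their number. Thus
$$
\Phi(M)=q^{\deg M-\deg M_0}\,\Phi(M_0),\qquad\Phi(M_0)=\prod_{P\mid M}(q^{\deg P}-1).
$$
\begin{itemize}
\item[(C1)] If $P$ is monic irreducible with multiplicity $r\geq0$ in $M$, then its inertia group in $F(\Lambda_M)/F$ is the factor $(R/\langle P^r\rangle)^\times$, and its relative degree is the order of $P$ modulo $M/P^r$.
\item[(C2)] The pole $\infty$ of $x$ has decomposition and inertia group $\fq^*$, which acts on $\Lambda_M$ by scalar multiplication. At each place over $\infty$ the completion is $\fq((\varpi))$ with $\varpi^{1-q}=-x$, and $\Lambda_M\subset\varpi^{-1}\fq[[1/x]]$.
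\item[(C3)] A finite abelian extension of $F$ lies in $F(\Lambda_M)$ if and only if $\psi_\infty$ is trivial on $x$ and on $U_\infty^{(1)}$, and each $\psi_P$ is trivial on $U_P^{(r)}$, with $r$ as in (C1).
\end{itemize}
The genus formula can be written as
\begin{equation}\label{BM}
B_M:=2+\frac{2g_M-2}{\Phi(M)}=\beta(1)+\sum_{P\mid M}\beta(\deg P)+\deg M-\deg M_0 .
\end{equation}
For $q\geq3$, this and \eqref{betaf} give
\begin{equation}\label{BMlog}
B_M<\log\Phi(M)+\beta(1)<\log\big((q-1)\Phi(M)\big).
\end{equation}

We say that $M$ and $M'$ are {\it similar} if $\deg M=\deg M'$ and, for every $d$, they have the same number of distinct irreducible factors of degree $d$. In this case $\Phi(M)=\Phi(M')$ and $g_M=g_{M'}$. For example, if $P$ is irreducible, the moduli similar to $P^r$ are the $r$-th powers of the monic irreducible polynomials of degree $\deg P$.

We call $M$ {\it special} if it is $(x-a)^r$ or $(x-a)^r(x-a-1)$ with $a\in\fq$ and $r\geq1$. By (C2), there are $\Phi(M)/(q-1)$ places over $\infty$, all rational. By (C1), there are further rational places if and only if $M$ is special, and for $r\geq2$ their number is $\Phi(M)/((q-1)q^{r-1})$.

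\begin{lem}\label{small}
Assume that $q\geq3$ and $g_M\geq1$.
\begin{itemize}
\item[(i)] We have $\Phi(M)\geq(q-1)^2$ and $\Phi(M)>q+1$. If $g_M\geq2$, then $\Phi(M)>q+1+\lfloor2\sqrt q\rfloor$.
\item[(ii)] We have $\Phi(M)/(q-1)\leq N(F(\Lambda_M))<\Phi(M)$, unless $q=4$ and $M=(x-a)(x-a-1)$. In that case $g_M=1$ and $N(F(\Lambda_M))=9$.
\end{itemize}
\end{lem}
\begin{proof}
By \eqref{BM}, $\deg M\geq2$. If $M$ is a product of two distinct linear factors, then $\Phi(M)=(q-1)^2$ and $g_M=(q-2)(q-3)/2$. If $M=(x-a)^2$, then $\Phi(M)=q(q-1)$ and $g_M=(q-1)(q-2)/2$. In all other cases $\Phi(M)\geq q^2-1$. This gives (i). The discussion above proves (ii), except for $M=(x-a)(x-a-1)$. For this modulus $q\geq4$, and by (C1) the number of rational places is $2(q-1)$ for odd $q$ and $3(q-1)$ for even $q$.
\end{proof}

\section{The least genus}\label{least}

Throughout this section $q\geq3$. Put $\nu=\theta=1/8$ if $q=3$, and $\nu=0$, $\theta=1/5$ if $q\geq4$. We first construct the function that will replace the logarithm.

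\begin{prop}\label{weight}
There is a real function $\lambda$ on the positive integers such that, for all $m,m',d\geq1$,
$$
\lambda(mm')=\lambda(m)+\lambda(m'),\qquad\lambda(q)=1,\qquad\lambda(q^d-1)=\beta(d)+\nu,
$$
and $|\lambda(m)-\log m|\leq\theta\log m$.
\end{prop}
\begin{proof}
Write $\lambda(m)\ln q=\ln m-\eta(m)$, with $\eta$ completely additive and $\eta(p)=0$. By \eqref{betaf} and M\"obius inversion, we have to choose $\eta(\ell)$ for the primes $\ell\neq p$ so that $|\eta(\ell)|\leq\theta\ln\ell$ and
\begin{equation}\label{eta}
\eta(q-1)=f(q)-\nu\ln q,\qquad\eta(\Psi_d)=f_d:=\sum_{e\mid d}\mu(d/e)f(q^e)\quad(d\geq2).
\end{equation}
Since $(Q-1)^2f'(Q)=2-2/Q-\ln Q$, the function $f$ decreases for $Q\geq5$. To four decimal places, $f(3)=0.1438$, $f(4)=0.1744$ and $f(5)=0.1792$. Thus $0<f(q^e)<0.18$ for all $e\geq1$. Also $|f_d|\leq\sum_{e\geq1}f(q^e)$. This sum is less than $0.47$ for $q=3$, and less than $0.18+\sum_{e\geq2}f(4^e)<0.38$ for $q\geq4$.

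Whenever we prescribe $\eta(A)$ for an integer $A>1$ whose prime factors have not been treated yet, we set $\eta(\ell)=\eta(A)\ln\ell/\ln A$ for $\ell\mid A$. It then suffices to check that $|\eta(A)|\leq\theta\ln A$.

We begin with the primes dividing $q^2-1$. If $q=3$, take $\lambda(2)=5/8$, that is, $\eta(2)\approx0.0065$. This satisfies \eqref{eta} for $d=1,2$, because $\beta(1)=1/2$ and $\beta(2)=7/4$. If $q\geq4$, the required values $\eta(q\pm1)$ have absolute value less than $0.18<\theta\ln3$. This settles the case of even $q$, where $q-1$ and $q+1$ are coprime. For odd $q$, write $\{q-1,q+1\}=\{A,2A'\}$ with $4\mid A$. Then $A'\geq3$ is odd and prime to $A$. Prescribing $\eta(A)$ gives $|\eta(2)|<0.09$, so the required value of $\eta(A')$ has absolute value less than $0.27<\theta\ln5$. If $A'=3$, then $q=5$ and $\eta(3)\approx-0.176$, or $q=7$ and $\eta(3)\approx0.207$. Both are admissible, as $\theta\ln3>0.219$.

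We continue by induction on $d\geq3$. In the notation of Theorem \ref{zs}, $\eta(b_d)$ is already defined, and we prescribe $\eta(a_d)=f_d-\eta(b_d)$. This is admissible provided that
\begin{equation}\label{adm}
|f_d|\leq\theta\ln(\Psi_d/b_d^2).
\end{equation}
With $\phi$ denoting Euler's function, $\Psi_d>q^{\phi(d)}\prod_{e\geq1}(1-q^{-e})>q^{\phi(d)}/2$, and $\phi(d)\geq b_d-1$.

For $q\geq4$, inequality \eqref{adm} follows from $\Psi_d\geq7b_d^2$. The bounds just given imply the latter unless $(q,d)=(4,10)$, where $\Psi_d=205\geq7\cdot5^2$, or $d\in\{3,4,6\}$ and $b_d\in\{2,3\}$. From the values $q^2\pm q+1$ and $q^2+1$ we see that it fails only for
$$
(q,d)=(4,3),\ (7,3),\ (5,4),\ (5,6),\ (8,6).
$$
For these pairs $|f_d|\approx0.124,\ 0.156,\ 0.085,\ 0.056,\ 0.103$, respectively, and $\Psi_d/b_d^2\geq7/3$. As $\theta\ln(7/3)>0.169$, inequality \eqref{adm} still holds.

For $q=3$, inequality \eqref{adm} follows from $\Psi_d\geq43b_d^2$. If $b_d\geq5$, then $3$ has order at least $3$ modulo $b_d$, so $\phi(d)\geq2(b_d-1)$ and $\Psi_d>9^{b_d-1}/2\geq43b_d^2$. If $b_d\leq2$ and $\phi(d)\geq6$, then $\Psi_d>364>43b_d^2$. For $d=5,10,12$ we have $b_d=1$ and $\Psi_d=121,61,73$. There remain $d=3,4,6,8$, where $a_d=13,5,7,41$ and
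$$
\eta(a_d)\approx-0.055,\ -0.121,\ -0.094,\ -0.048.
$$
These values are admissible, since $\theta\ln5>0.2$.
\end{proof}

We now return to the notation of Subsection \ref{ab}.

\begin{lem}\label{cost}
We have $\lambda(h)\leq2\gamma$, with equality only if $\gamma=0$. For $v\in S$:
\begin{itemize}
\item[(i)] if $u_v=1$, then $\delta_v\geq\lambda(e_v)-\nu$, with equality only if $v$ is full;
\item[(ii)] if $u_v>1$, then $\delta_v>\lambda(e_v)$.
\end{itemize}
\end{lem}
\begin{proof}
By \eqref{class}, the first claim follows from $(1+\theta)\log(q+1+\lfloor2\sqrt q\rfloor)<2$. For $q=3$ this reads $7^9<3^{16}$. For $q\geq4$ the left side is at most $\frac65\log(9q/4)\leq\frac65\log_49<2$.

Since $\lambda(w_v)=\log w_v$, Lemma \ref{local} gives (i), and also (ii) when $t_v=1$. Let $t_v,u_v\geq2$, and drop the index $v$. By the same lemma,
$$
\delta-\lambda(e)\geq d\Big(1-\frac1t\Big)-\lambda(t)=\lambda(u)-\nu-(u-1)\frac{\log Q}{Q-1}.
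$$
Now $Q\geq2u+1$ and $\log Q/(Q-1)$ decreases with $Q$, so
$$
(u-1)\frac{\log Q}{Q-1}\leq\frac{u-1}{2u}\log(2u+1)<\frac34\log u.
$$
The last step follows from $2u+1<u^{3/2}$ for $u\geq6$, and is checked directly for $2\leq u\leq5$. It remains to see that $\lambda(u)-\nu\geq\frac34\log u$. This follows from $\lambda(u)\geq(1-\theta)\log u$, except when $q=3$ and $u=2$, where it reads $\frac12\geq\frac34\log_32$ and is true.
\end{proof}

To use \eqref{order} without loss, we need to know that $\fq^*$ embeds in $\ker\pi$.

\begin{lem}\label{sone}
Assume that $n=\Phi(M)$ and $g(\F)\leq g_M$. Assume also that $g_M\geq2$, or that $g_M=1$ and $S\neq\emptyset$. Then $s=1$.
\end{lem}
\begin{proof}
Suppose that $s>1$. Put $t_0=(q-1)/s$ and
$$
\tau=\beta(1)\ln q-\ln t_0=\ln s-f(q),
$$
$$
Y_0=2\gamma\ln q-\ln h,\qquad Y_v=\delta_v\ln q-\ln e_v .
$$
From $B\leq B_M$, \eqref{RH}, \eqref{order} and \eqref{BMlog} we obtain
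\begin{equation}\label{budget}
Y_0+\sum_{v\in S}Y_v+\ln k<\tau .
\end{equation}
Let $y_Q(t)=(1-1/t)\ln Q-\ln t$, a concave function of $\ln t$. For $v\in T$ we have $2\leq t_v\leq(Q_v-1)/s$, and $Y_v\geq y_{Q_v}(t_v)$ by Lemma \ref{local}. The following estimates show, in particular, that all terms on the left of \eqref{budget} are non-negative.
\begin{itemize}
\item[(a)] If $v\in T$, then $Y_v\geq y_{2t_v+1}(t_v)>0.11$. This is checked directly for $t_v=2,3$, and for $t\geq4$ we have $y_{2t+1}(t)>\ln2-\ln(2t)/t\geq\frac14\ln2$.
\item[(b)] If $v\in T$ and $d_v\geq2$, evaluating $y_{Q_v}$ at $2$ and at $(Q_v-1)/s$ gives
$$Y_v\geq\min\Big\{\ln\frac q2,\ \ln s-\frac{s\ln Q_v}{Q_v-1}\Big\}.$$
\item[(c)] If $v\in S\setminus T$, then $Y_v\geq(1-1/p)\beta(1)\ln q$, by Lemma \ref{local}.
\item[(d)] By \eqref{class}, $Y_0$ is at least $\gamma\ln\frac97$, $\gamma\ln\frac{16}9$ or $\gamma\ln\frac q2$, according as $q=3$, $q=4$ or $q\geq5$.
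\end{itemize}

{\it Step 1: if $\gamma=0$, then $n_0:=\Phi(M_0)\geq(q-1)^2$ and $|T|\geq2$.}
Write $n=n_0q^j$. By \eqref{order}, $\prod w_v\geq q^j$ and $n_0t_0$ divides $\prod t_v$. Let $g_0$ be the genus of the field fixed by the Sylow $p$-subgroup of $G$. Lemma \ref{local} gives
$$
B_0:=2+\frac{2g_0-2}{n_0}=\sum_{v\in T}d_v\Big(1-\frac1{t_v}\Big)\leq B-j\leq B_M-j=B_{M_0}.
$$
If $j>0$, the first inequality is strict, because $u_v\geq s>1$ for all $v\in S$; thus $g_{M_0}>g_0$. If $j=0$, then $M_0=M$. In both cases $g_{M_0}\geq1$, so $n_0\geq(q-1)^2$ and $n_0>q+1$ by Lemma \ref{small}. In particular $T\neq\emptyset$.

Suppose that $T=\{v\}$. As $t_v$ divides $n_0$, we get $t_v=n_0$ and $t_0=1$. Hence $Q_v-1=m(q-1)n_0$ for an integer $m$, and $d_v\geq3$. If $m=1$, a primitive divisor of $Q_v-1$ divides $n_0$. Then $d_v$ divides the degree of an irreducible factor of $M$, so $n_0\geq Q_v-1$, which is absurd. Therefore $m\geq2$. Using $2(q-1)n_0\leq2n_0^{3/2}\leq2^{n_0}$ and \eqref{BMlog}, we reach the contradiction
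$$
B_0>\Big(1-\frac1{n_0}\Big)\log\big(2(q-1)n_0\big)\geq\log\big((q-1)n_0\big)>B_{M_0}.
$$

{\it Step 2: the case $s<q-1$.}
Here $q\geq5$ and $2s\leq q-1$. Thus $\tau<\ln(q/2)$, and $\gamma=0$ by (d). If some $v\in T$ has $d_v\geq2$, then (b) gives
$$
Y_v\geq\ln s-\frac{\ln q}{q+1}=\tau+\frac{2\ln q}{q^2-1}-\ln\frac q{q-1}>\tau-0.1.
$$
The last inequality is clear for $q\geq11$, and is checked directly for $q=5,7,9$. In view of (a) and $|T|\geq2$, this contradicts \eqref{budget}.

So every $v\in T$ has degree one, and $t_v\leq t_0$. From $t_0^{|T|}\geq n_0t_0\geq(q-1)^2t_0$ we get $|T|\geq4$, and $|T|\geq5$ if $q=5$. For $q=5$, (a) now gives $\sum Y_v>0.55>\tau$. For $q\geq7$ we claim that $y_q(t)\geq\frac14\ln s$ for all integers $t$ with $2\leq t\leq t_0$. For $t=2$ and $t=3$ this follows from $s\leq(q-1)/t$ together with $q^2\geq8(q-1)$ and $q^8\geq3^9(q-1)^3$, respectively. For $t\geq4$, since $q>st$,
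$$
y_q(t)>\Big(1-\frac1t\Big)\ln s-\frac{\ln t}t\geq\frac34\ln s-\frac12\ln2\geq\frac14\ln s.
$$
Thus $\sum Y_v\geq\ln s>\tau$. In both cases \eqref{budget} fails.

{\it Step 3: the case $s=q-1$, $q\geq4$.}
Now $\tau=\beta(1)\ln q<\ln(q-1)$, and every $v\in T$ has $d_v\geq2$. By (b), (c) and (d), we have $Y_0\geq\gamma\tau/2$ and $Y_v\geq\tau/2$ for all $v\in S$. Indeed, for $q=4$ the numbers $\ln2$, $\ln\frac{16}9$ and $\ln3-\frac25\ln4$ exceed $0.5>\tau/2$. For $q\geq5$ we have $\ln\frac q2\geq\frac12\ln q$ and $\frac{2\ln q}{q+1}\leq\frac12\ln(q-1)$. Hence $\gamma+|S|\leq1$, and Step 1 leaves only $\gamma=1$, $S=\emptyset$. But then $g_M\geq2$ and $n=h\leq q+1+\lfloor2\sqrt q\rfloor$, against Lemma \ref{small}.

{\it Step 4: the case $q=3$.}
Here $s=2$ and $\tau=\frac12\ln3<0.55$, so $k=1$ and $n=h\prod e_v$. Every $v\in T$ has $d_v\geq2$. By (b) and (c), $Y_v>0.3$ if $d_v\geq3$ or $v\notin T$. Next, $y_9(2)>0.4$ and $y_9(4)>0.26$. If $(d_v,t_v)=(2,4)$ and $w_v>1$, then Lemma \ref{local} gives $Y_v\geq y_9(4)+\frac16\ln3>0.4$. Together with (d), this shows that every non-zero term on the left of \eqref{budget} exceeds $0.25$, and that it exceeds $0.3$ unless it comes from $(d_v,e_v)=(2,4)$ or from $(\gamma,h)=(1,7)$.

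If $S\neq\emptyset$, there are at least two non-zero terms, by Step 1. So there are exactly two, both of the exceptional kind. Either $\gamma=1$ and $n=28$, or $\gamma=0$, $n=16$ and $B=3$. The first case is impossible, since $7\mid\Phi(M)$ implies $(3^6-1)\mid\Phi(M)$. In the second, $M$ is the product of a linear and an irreducible quadratic polynomial, and $B_M=11/4<B$.

If $S=\emptyset$, then $h=n\geq8$ by Lemma \ref{small}, so $\gamma=2$ by \eqref{class} and (d). Now \eqref{budget} and \eqref{class} give $3^{7/2}<n\leq49$. As $n$ is even, $n=48$. Then $\Phi(M_0)=16$ and $B_M=1+11/4<4=B$. This last contradiction finishes the proof.
\end{proof}

We can now prove the extremal property of $F(\Lambda_M)$. The $2$-rank of a finite abelian group is the least number of generators of its Sylow $2$-subgroup. For odd $q$, the $2$-rank of $(R/\langle M\rangle)^\times$ is $\omega(M)$.

\begin{thm}\label{extremal}
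Let $q\geq3$, and let $G\leq\aut_{\fq}(\F)$ be abelian of order $\Phi(M)$, with $2$-rank at most $\omega(M)$ if $q=3$. Assume that $g_M\geq2$, or that $g_M=1$ and $\F/\F^G$ is ramified. Then
$$
g(\F)\geq g_M.
$$
If equality holds, then:
\begin{itemize}
\item[(i)] $\F^G$ is rational, every $v\in S$ is full, and $\ker\pi$ is the image of $\fq^*$;
\item[(ii)] the degrees $d_v$, $v\in S$, are $1$ and the numbers $\deg P$, $P\mid M_0$, counted with repetitions, and $\sum_{v\in S}r_vd_v=\deg M+1$.
\end{itemize}
\end{thm}
\begin{proof}
Assume that $g(\F)\leq g_M$, that is, $B\leq B_M$. Then $s=1$ by Lemma \ref{sone}. By \eqref{BM} and Proposition \ref{weight},
$$
\lambda\big((q-1)\Phi(M)\big)=B_M+(\omega(M)+1)\nu .
$$
Let $m$ be the number of $v\in S$ with $u_v=1$. From \eqref{RH}, Lemma \ref{cost} and \eqref{order} we get
\begin{equation}\label{key}
B\geq\lambda(h)+\sum_{v\in S}\lambda(e_v)-m\nu=B_M+\lambda(k)+(\omega(M)+1-m)\nu,
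\end{equation}
and the inequality is strict unless $\gamma=0$ and every $v\in S$ is full.

If $q\geq4$, the right side of \eqref{key} is at least $B_M+\frac45\log k$. If $q=3$, then $\prod I_v$ has $2$-rank at least $m$, and it is an extension of a subgroup of $G$ by $\ker\pi$, which has order $2k$. Hence $m\leq\omega(M)+1+\log_2k$, and the right side of \eqref{key} is at least $B_M+\frac78\log_3k-\frac18\log_2k$. In both cases it follows that $k=1$, $B=B_M$, and equality holds in \eqref{key}. This proves the bound and (i). For $q=3$ it also gives $|S|=m=\omega(M)+1$.

Equation \eqref{order} now reads
\begin{equation}\label{prod}
\prod_{v\in S}(q^{d_v}-1)\,q^{d_v(r_v-1)}=(q-1)\,q^{\deg M-\deg M_0}\prod_{P\mid M}(q^{\deg P}-1).
\end{equation}
Take the parts prime to $p$, and cancel the factors $q^d-1$ that occur on both sides. The largest remaining $d$ cannot exceed $2$, since a primitive divisor of $q^d-1$ would divide only one side. So we are left with $(q^2-1)^i=(q-1)^j$. If $i>0$, then $q-1$ and $q+1$ have the same prime factors, so $q=3$ and $j=3i$. But $|S|=\omega(M)+1$ gives $i=j$ in this case. Thus $i=j=0$, which is the first claim in (ii). The second follows from the powers of $q$ in \eqref{prod}.
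\end{proof}

\section{The characterization of $F(\Lambda_M)$}\label{character}

We keep the assumption $q\geq3$. In order to obtain a list without repetitions, we first show that the places at infinity determine $\Lambda_M$.

\begin{lem}\label{RR}
Let $\deg M\geq2$, and let $D$ be the sum of the places $\wp$ of $F(\Lambda_M)$ over $\infty$. Then $\cL(D)=\fq\oplus\Lambda_M$. The spaces $\cL(D-2\wp)$ are hyperplanes of $\Lambda_M$ that span $\Lambda_M$, and each element of $\Lambda_M\setminus\cL(D-2\wp)$ has a simple pole at $\wp$.
\end{lem}
\begin{proof}
Let $W_\wp=\varpi^{-1}\fq[[1/x]]$ in the completion at $\wp$, as in (C2). Let $W$ be the space of functions that lie in every $W_\wp$ and have no poles outside $D$. Then $\Lambda_M\subseteq W\subseteq\cL(D)$. By (C2), an element $c$ of the inertia group $\fq^*$ multiplies $\varpi^{-1}$ by $c$. The space $\cL(D)$ is spanned by eigenvectors of $\fq^*$. A non-constant eigenvector has a simple pole at some $\wp$, so it belongs to the character $c\mapsto c$, and hence it lies in $W$. As $q\geq3$, this character is non-trivial, and $\cL(D)=\fq\oplus W$.

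For $b\in\fq[[1/x]]$ we have $\varphi(\varpi^{-1}b)=\varpi^{-1}x(b-b^q)\in W_\wp$. Therefore $W$ is a finite $R$-module containing $\Lambda_M$, so $W=\Lambda_{M_1}$ for a multiple $M_1$ of $M$. Since $W\subset F(\Lambda_M)$, we have $\Phi(M_1)=\Phi(M)$, which forces $M_1=M$ when $q\geq3$.

An element of $W_\wp$ has either a simple pole or a zero at $\wp$. Hence $\cL(D-2\wp)$ consists of the elements of $\Lambda_M$ without a pole at $\wp$, and it has codimension at most one in $\Lambda_M$. These subspaces are conjugate under the Galois group and have zero intersection. As $\dim\Lambda_M\geq2$, they are hyperplanes and are not all equal.
\end{proof}

\begin{prop}\label{iso}
Let $M$ and $M'$ be similar. Then $F(\Lambda_M)\cong F(\Lambda_{M'})$ if and only if $M(x)=M'(x+a)$ for some $a\in\fq$. If $M$ is not special, then
$$
\aut_{\fq}(F(\Lambda_M))/\gal(F(\Lambda_M)/F)\cong\{a\in\fq: M(x+a)=M(x)\}.
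$$
\end{prop}
\begin{proof}
Replacing $x$ by $x+a$ replaces $\varphi$ by $\varphi+a$. So if $M(x)=M'(x+a)$, the substitution $x\mapsto x+a$ extends to an isomorphism $F(\Lambda_{M'})\to F(\Lambda_M)$.

Conversely, let $\sigma:F(\Lambda_{M'})\to F(\Lambda_M)$ be an isomorphism. Counting rational places, we see that either both moduli are special or neither is. Similar special moduli are translates of each other, so assume that neither is special. Then the rational places of both fields are exactly the places over $\infty$, and Lemma \ref{RR} gives $\sigma(\Lambda_{M'})=\Lambda_M$. Thus $\Lambda_M$ is stable under $z\mapsto z^q+\sigma(x)z$ as well as under $\varphi$, and hence under multiplication by $\sigma(x)-x$. Applying this to an element with a simple pole at $\wp$, we find that $\sigma(x)-x$ is regular at each $\wp$ over $\infty$. It has no other poles, so $\sigma(x)=x+a$ with $a\in\fq$. Then $M'(\varphi+a)$ annihilates $\Lambda_M$, whence $M(x)=M'(x+a)$. The last claim is the case $M'=M$.
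\end{proof}

For $M=x^r$ and for irreducible quadratic $M$, the group $\aut_{\fq}(F(\Lambda_M))$ was studied in \cite{MXY}; see also \cite[Section 4]{AQ}. We come now to the main result of the paper.

\begin{thm}\label{main}
Let $q\geq3$, let $M\in\fq[x]$ be monic with $g_M\geq1$, and let $\F$ be a function field over $\fq$ such that:
\begin{itemize}
\item[(a)] $\aut_{\fq}(\F)$ has an abelian subgroup $G$ of order $\Phi(M)$, with $2$-rank at most $\omega(M)$ if $q=3$;
\item[(b)] $g(\F)\leq g_M$;
\item[(c)] $\Phi(M)/(q-1)\leq N(\F)<\Phi(M)$.
\end{itemize}
Then there are a modulus $M'$ similar to $M$ and an isomorphism $\F\to F(\Lambda_{M'})$ that carries $G$ to $\gal(F(\Lambda_{M'})/F)$. Such an $M'$ is unique up to the substitutions $x\mapsto x+a$, $a\in\fq$. Conversely, if $g_M\geq2$, then $F(\Lambda_{M'})$ satisfies {\rm(a)}, {\rm(b)} and {\rm(c)} for every $M'$ similar to $M$.
\end{thm}
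\begin{proof}
Let $\Sigma$ be the set of rational places $v$ of $E=\F^G$ with $\psi_v(E_v^*)=I_v$. Then
$$
N(\F)=\sum_{v\in\Sigma}\frac{\Phi(M)}{e_v}.
$$
By (c), $\Sigma$ is a non-empty subset of $S$. So Theorem \ref{extremal} applies, and by (b) we are in its case of equality.

We claim that $r_v=1$ for some $v\in\Sigma$. Otherwise $e_v\geq q(q-1)$ for all $v\in\Sigma$, and (c) gives $|\Sigma|\geq q\geq3$. Take distinct $v_1,v_2,v_3\in\Sigma$. As $E$ is rational, there is $z\in E$ with divisor $v_1-v_2$. Then $\psi_v(z)\in I_v$ for every place $v$, so $(\psi_v(z))_{v\in S}\in\ker\pi$ by the reciprocity law. Hence there is $c\in\fq^*$ with $\psi_v(z/c)=1$ for all $v\in S$. Since $v_3$ is full and $r_{v_3}\geq2$, the function $z-c$ has a multiple zero at $v_3$. This is impossible, because $z$ has degree one, and the claim follows.

Let $v\in\Sigma$ have $r_v=1$, and choose $x\in E$ with pole divisor $v$. We have $\psi_v(x)\in I_v=\psi_v(\fq^*)$, so after multiplying $x$ by a constant we may assume that $\psi_v(x)=1$. Identify $E$ with $F$ by means of $x$, so that $v=\infty$. Let $M'=\prod P^{r_P}$, the product being over the finite places $P\in S$. By Theorem \ref{extremal}(ii), $M'$ is similar to $M$. By (C3), $\F\subseteq F(\Lambda_{M'})$. Both fields have degree $\Phi(M)$ over $F$, so they are equal.

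The uniqueness follows from Proposition \ref{iso}, and the converse from Lemma \ref{small}(ii).
\end{proof}

\begin{cor}\label{three}
Let $q\geq3$ and let $M\in\fq[x]$ be any monic non-constant polynomial. If $\aut_{\fq}(\F)$ contains a copy of $(R/\langle M\rangle)^\times$, $g(\F)=g_M$ and $N(\F)=N(F(\Lambda_M))$, then $\F\cong F(\Lambda_{M'})$ for some $M'$ similar to $M$.
\end{cor}
\begin{proof}
If $g_M=0$, both $\F$ and $F(\Lambda_M)$ are rational. In the exceptional case of Lemma \ref{small}(ii), both are maximal function fields of genus one over $\mathbb F_4$, and by \cite{RS} the Hermitian function field is the only such field. In all other cases Theorem \ref{main} applies.
\end{proof}

\begin{rem}\rm
For irreducible quadratic $M$ and for $M=x^2$, Corollary \ref{three} gives the theorems of \cite{AQ} and \cite{CH}, which are trivial for $q=2$. In the first case, Proposition \ref{iso} shows that there are $(q-1)/2$ isomorphism classes for odd $q$, and $q-1$ for even $q\geq4$.

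The condition on the $2$-rank cannot be removed from Theorems \ref{extremal} and \ref{main}. For $q=3$ and $M=x^2+1$ we have $\Phi(M)=8$ and $g_M=2$, while $F(\Lambda_{x^3-x})$ has genus one, four rational places and an abelian group of automorphisms of order $8$. Condition (c) cannot be removed either. For $M$ irreducible of degree at least two, the ray class field of $F$ modulo $M\cdot\infty$ in which the zero of $x$ splits completely satisfies (a) and (b), but it has at least $\Phi(M)$ rational places.
\end{rem}

\section{The case $q=2$}\label{two}

In this section $q=2$, so $\beta(1)=0$. The exception in Theorem \ref{zs} leads to counterexamples, through the identities
\begin{equation}\label{coinc}
2^6-1=3\,(2^2-1)(2^3-1),\qquad\beta(6)=\frac{124}{21}=2+\beta(2)+\beta(3).
\end{equation}

\begin{prop}\label{counter}
Let $M\in\mathbb F_2[x]$ be an irreducible sextic, or the product of an irreducible sextic and an irreducible polynomial of degree $m\geq5$ prime to $6$. There is a function field $\F/\mathbb F_2$ with a group of automorphisms isomorphic to $(R/\langle M\rangle)^\times$, with $g(\F)=g_M$ and $N(\F)=N(F(\Lambda_M))$, that is not isomorphic to any cyclotomic function field.
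\end{prop}
\begin{proof}
We treat the second case; for the first, omit everything that involves $m$. Since $2^m-1$ is prime to $63$, the group $(R/\langle M\rangle)^\times$ is cyclic of order $n=63(2^m-1)$.

Let $E=\mathbb F_2(X,Y)$ with $Y^2+Y=X^3$. This elliptic function field has three rational places and class number $3$. For odd $j$ it has $2^j+1$ points over $\mathbb F_{2^j}$, as the projective line does, so it has places of every odd degree. Let $O$ be the pole of $X$, let $v_1$ be the place at $(0,0)$, and let $v_2$ be the place of degree two at $(1,\zeta)$, where $\zeta^2+\zeta=1$. Choose places $v_3$ and $v_m$ of degrees $3$ and $m$. Let $\F$ be the ray class field of $E$ modulo $v_2+v_3+v_m$ in which $O$ splits completely (see \cite{Auer}). Its constant field is $\mathbb F_2$, the group $G=\gal(\F/E)$ has order $3\cdot3\cdot7\cdot(2^m-1)=n$, and the inertia groups at $v_2,v_3,v_m$ are cyclic of orders $3$, $7$, $2^m-1$.

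The Sylow $3$-subgroup of $G$ is isomorphic to the ray class group modulo $v_2$. The class of $v_1$ has order $9$ in this group, because $Y$ is the only function with divisor $3v_1-3O$, and $Y(v_2)=\zeta\neq1$. Hence $G$ is cyclic. By \eqref{RH}, \eqref{BM} and \eqref{coinc}, $g(\F)=g_M$. The two rational places of $E$ other than $O$ are not linearly equivalent to $O$, so they do not split completely. Thus $N(\F)=n=N(F(\Lambda_M))$.

If the subgroup of order $7$ of $G$ fixes a place of degree prime to $7$, then it lies in the inertia group of that place. The place is then over $v_3$, and its degree is odd, since $n$ is odd. Consequently:
\begin{itemize}
\item[$(*)$] for each even $j$ prime to $7$, the number of places of $\F$ of degree $j$ is divisible by $7$.
\end{itemize}

Suppose that $\F\cong F(\Lambda_{M'})$. If $M'$ were special, $N(\F)$ would be of the form $2^i+1$, which is never divisible by $7$. So $\Phi(M')=N(\F)=n$, and $M'$ is squarefree, as $n$ is odd. By Theorem \ref{zs}, an irreducible factor of $M'$ of even degree has degree $2$ or $6$. Since $9\mid n$ and there is only one irreducible quadratic, $M'$ has an irreducible sextic factor $P$. Now $49\nmid n$. By (C1), the number of places over $P$ is prime to $7$, and their common degree $j$ is even and prime to $7$. Moreover, no other place has inertia group of order divisible by $7$. So the subgroup of order $7$ of $\gal(F(\Lambda_{M'})/F)$ acts freely on the remaining places of degree $j$. This contradicts $(*)$.
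\end{proof}

\begin{thm}\label{binary}
Let $M\in\mathbb F_2[x]$ be irreducible of degree $d$.
\begin{itemize}
\item[(i)] Let $d\neq6$. If $\F/\mathbb F_2$ has genus $g_M$, at least one rational place, and an abelian group of automorphisms of order $2^d-1$, then $\F\cong F(\Lambda_{M'})$ with $M'$ irreducible of degree $d$.
\item[(ii)] Let $d=6$. There is a non-cyclotomic function field over $\mathbb F_2$ that, like $F(\Lambda_M)$, has genus $124$, exactly $63$ rational places, and an automorphism of order $63$.
\end{itemize}
\end{thm}
\begin{proof}
Part (ii) is contained in Proposition \ref{counter}. In (i) we may assume that $d\geq3$, since otherwise $g_M=0$. Use the notation of Subsection \ref{ab} for the given group. Its order is odd, so \eqref{RH} and \eqref{BM} give
\begin{equation}\label{bin}
2\gamma+\sum_{v\in S}d_v\Big(1-\frac1{e_v}\Big)=d-\frac d{2^d-1}.
\end{equation}
Let $\ell$ be a primitive divisor of $2^d-1$. Then $\ell>d$, so $\ell$ divides the denominator of the right side of \eqref{bin}. Hence $\ell\mid e_v$ for some $v$, and $d\mid d_v$. The term of $v$ in \eqref{bin} exceeds $d_v(1-1/d)$. It follows that $d_v=d$ and that the other terms add up to less than $1$. Every ramified place has degree at least $2$ and ramification index at least $3$, so it contributes at least $4/3$. Therefore $\gamma=0$ and $S=\{v\}$.

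A rational place of $\F$ thus lies over a rational place of $E$ that splits completely. Choose a generator $x$ of $E$ with a pole there, and let $M'$ be the irreducible polynomial that corresponds to $v$. By (C3), $\F\subseteq F(\Lambda_{M'})$, and the degrees over $F$ agree.
\end{proof}

\begin{rem}\rm
By Corollary \ref{three} and Theorem \ref{binary}, the three properties in the introduction characterize the cyclotomic function fields with irreducible modulus of degree $d$ exactly when $(q,d)\neq(2,6)$. We have not determined the set of reducible moduli over $\mathbb F_2$ for which the characterization holds.
\end{rem}

\end{document}
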